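\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\title[Contractive determinantal representations: a short proof]{A short proof of the contractive determinantal representation theorem on a matrix polyball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15A15, 32A10, 46J05}
\keywords{Contractive determinantal representation; stable polynomial; matrix polyball; Wiener algebra; linearization.}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wn}[1]{\|#1\|_{\W}}

\begin{document}

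\begin{abstract}
We give a short proof of a theorem of Grinshpan, Kaliuzhnyi-Verbovetskyi,
Vinnikov, and Woerdeman: if a polynomial $p$, with $p(0)=1$, does not vanish
on a closed matrix unit polyball, then $p=\det(I-KZ_n)$ for a strict
contraction $K$. Irreducibility of $p$ is not required. We write $p$ as a
product of polynomials close to $1$ plus a very small remainder, and place
the remainder in the corner of a bidiagonal matrix. Apart from linear
algebra, the proof uses only the first facts about commutative Banach
algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

A basic way to certify that a polynomial has no zeros in a given region is to
exhibit it as the determinant of a matrix that is visibly invertible there.
Call $p\in\CC[z_1,\ldots,z_d]$ strongly stable on a domain
$\mathcal{D}\subseteq\CC^d$ if $p(z)\neq0$ for all
$z\in\overline{\mathcal{D}}$, and normalize it by $p(0)=1$. On the unit disk
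$\mathbb{D}$, factoring $p$ gives $p=\det(I-Kz)$ with $K$ diagonal and
$\|K\|<1$. (The norm of a constant matrix is always its operator norm.) On the
bidisk one has $p=\det(I-K\diag[z_1I_{n_1},z_2I_{n_2}])$ with $\|K\|<1$ and
$(n_1,n_2)$ the bidegree of $p$; see \cite{GKVVW} and the earlier work
\cite{Kummert}. For $\mathbb{D}^d$ with $d>2$ the sizes $n_i$ may have to
exceed the degrees, and the existence of such a representation of any size
was raised as a question in \cite[Section 3]{GKVW}. It was shown in
\cite{GKVVW1}, for a large class of domains, that some polynomial multiple
$pq$ has a contractive determinantal representation; see \cite{VW} for recent
applications to tube domains.

The theorem of Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov, and Woerdeman
\cite[Theorem 3.1]{GKVVW2} removes the factor $q$ when the domain is a matrix
unit polyball,
$$\ball=\Big\{Z=(Z^{(1)},\ldots,Z^{(k)})\colon
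Z^{(r)}=[z^{(r)}_{ij}]\in\CC^{\ell_r\times m_r},\ \|Z^{(r)}\|<1,\
r=1,\ldots,k\Big\}.$$
It states that an irreducible polynomial $p$ in the entries $z^{(r)}_{ij}$,
strongly stable on $\ball$ and with $p(0)=1$, can be written as
\begin{equation}\label{eq:repr}
p=\det(I-KZ_n),\qquad Z_n=\bigoplus_{r=1}^k(Z^{(r)}\otimes I_{n_r}),
\end{equation}
with $n=(n_1,\ldots,n_k)\in\mathbb{Z}_+^k$ and $\|K\|<1$. Blocks with $n_r=0$
are omitted.

The argument in \cite{GKVVW2}, the only earlier one known to us, starts from a
contractive realization of a constant multiple of $1/p$, which comes from the
Hermitian Positivstellensatz of \cite{GKVVW1}. This realization is lifted to
noncommuting variables, compressed to a minimal one, and inverted. The factor
$q$ is then excluded by an analogue of a theorem from \cite{KV} on the
singularities of minimal realizations. Vol\v{c}i\v{c} \cite[Example 2.1]{Vol}
later found that the theorem from \cite{KV} needs to be amended, and his
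example also contradicts the analogue \cite[Corollary 2.2]{GKVVW2} as
stated.\footnote{References to \cite{GKVVW2} are to the arXiv version of March
2015. The example is $R=(1-z_1)z_2(1-z_1)^{-1}$, whose commutative restriction
$z_2$ has no singularities. In any realization $R=D+Cz_n(I-Az_n)^{-1}B$, the
coefficient of the word $z_2z_1^j$, $j\ge1$, is
$C^{(2)}A^{(21)}(A^{(11)})^{j-1}B^{(1)}=1$. Hence $A^{(11)}$ is not nilpotent,
and $\det(I-AZ_n)$ does have zeros.}

In this paper we prove the theorem, for all strongly stable $p$ with $p(0)=1$,
without realization theory, sums of squares, or noncommuting variables. The
proof has two components, both of a familiar kind. One is Gelfand's proof of
Wiener's lemma, applied to an $\ell^1$-type norm on polynomials. The other is
the linearization of $\det(I-Q)$ for a small matrix polynomial $Q$; on the
polydisk this is due to Grinshpan, Kaliuzhnyi-Verbovetskyi, and Woerdeman
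\cite[Theorem 3.2]{GKVW}. What appears to be new is the link between them. The
first component lets us approximate $p$ by a product of $N$ polynomials close
to $1$, arbitrarily well and \emph{with $N$ fixed}. The approximation error can
then be absorbed, exactly, by one small corner entry of an $N\times N$
determinant.

Both components are proved in Section \ref{sec:Tools}. Section
\ref{sec:Detrep} contains the main theorem, its extension to other domains
defined by a linear matrix function, and the consequence for Agler
denominators drawn in \cite{GKVVW2}.

\section{A Wiener algebra on a matrix polyball and linearization of small
matrix polynomials}\label{sec:Tools}

By an \emph{elementary form} we mean a linear polynomial
$\lambda(Z)=u^*Z^{(r)}v$, where $1\le r\le k$ and $u\in\CC^{\ell_r}$,
$v\in\CC^{m_r}$ are unit vectors. Let $\mathcal{M}$ be the set of finite
products of elementary forms, including the empty product $1$. Each variable
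$z^{(r)}_{ij}$ is an elementary form, so $\mathcal{M}$ spans the polynomials.
For a polynomial $f$, set
$$\wn{f}=\inf\Big\{\sum_\alpha|c_\alpha|\colon
f=\sum_\alpha c_\alpha\mu_\alpha\ \text{(a finite sum)},\
c_\alpha\in\CC,\ \mu_\alpha\in\mathcal{M}\Big\}.$$
This is a seminorm, and it is submultiplicative because $\mathcal{M}$ is closed
under products. Also $|f(Z)|\le\wn{f}$ for $Z\in\overline{\ball}$, so it is a
norm and $\wn{1}=1$. The completion $\W$ of the polynomials in this norm is a
commutative unital Banach algebra. Evaluation at $0$ extends to a continuous
homomorphism $f\mapsto f(0)$ from $\W$ to $\CC$. (For the polydisk, $\W$ is the
Wiener algebra of absolutely convergent power series.)

We use three textbook facts about a commutative unital complex Banach algebra
\cite[Chapters 10 and 11]{Rudin}: every character (nonzero homomorphism into
$\CC$) has norm one; an element on which no character vanishes is invertible;
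and inversion is continuous.

\begin{lem}\label{lem:wiener}
A polynomial $p$ that is strongly stable on $\ball$ is invertible in $\W$.
\end{lem}

\begin{proof}
Let $\chi$ be a character of $\W$, and put $X^{(r)}=[\chi(z^{(r)}_{ij})]$ and
$X=(X^{(1)},\ldots,X^{(k)})$. Then $\chi(f)=f(X)$ for every polynomial $f$. In
particular, $|u^*X^{(r)}v|\le\wn{u^*Z^{(r)}v}\le1$ for all unit vectors $u,v$.
Thus $X\in\overline{\ball}$, and $\chi(p)=p(X)\neq0$.
\end{proof}

The next lemma is a variant of \cite[Theorems 3.2 and 3.6]{GKVW}. Its proof
combines the Schur test with Higman's linearization trick \cite{Higman}. We
will twice use the identity $\det(I-AB)=\det(I-BA)$ for rectangular matrices.

\begin{lem}\label{lem:lin}
Let $G\in\CC^{N\times N}$ be a contraction, and let $Q=[Q_{ij}]$ be an
$N\times N$ matrix polynomial with $Q(0)=0$. Suppose that every row sum and
every column sum of the matrix $[\wn{Q_{ij}}]$ is less than $1$. Then
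$\det(I-GQ)=\det(I-KZ_n)$ for some $n\in\mathbb{Z}_+^k$ and some contraction
$K$.
\end{lem}

\begin{proof}
We may assume that $Q\neq0$, since otherwise $K=0$ will do. Expand each
$Q_{ij}$ in elements of $\mathcal{M}$, nearly attaining its norm. Since
$Q_{ij}(0)=0$, the constant terms of the expansion add up to zero and can be
deleted. With $e_1,\ldots,e_N$ the standard basis of $\CC^N$, we get
$$Q=\sum_{\alpha=1}^Mc_\alpha\mu_\alpha e_{i_\alpha}e_{j_\alpha}^*,\qquad
\sum_{\alpha\colon i_\alpha=i}|c_\alpha|\le1,\qquad
\sum_{\alpha\colon j_\alpha=j}|c_\alpha|\le1\qquad(1\le i,j\le N),$$
where each $\mu_\alpha$ is a nonempty product of elementary forms. Choose
$b_\alpha\in\CC$ with $b_\alpha^2=c_\alpha$, and let
$B=\row_\alpha[b_\alpha e_{i_\alpha}]$ and
$C=\col_\alpha[b_\alpha e_{j_\alpha}^*]$. Then
$Q=B\diag[\mu_1,\ldots,\mu_M]\,C$. The matrices $BB^*$ and $C^*C$ are diagonal,
with the sums above as their diagonal entries, so $B$ and $C$ are contractions.
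Hence, with $H=CGB$,
\begin{equation}\label{eq:diag}
\det(I-GQ)=\det(I-H\diag[\mu_1,\ldots,\mu_M]),\qquad\|H\|\le1.
\end{equation}

Next we split the products. Suppose that some $\mu_\alpha$ has degree at least
$2$. After reordering, $\mu_1=\lambda\mu$, with $\lambda$ an elementary form and
$\mu$ a nonempty product. Write $\Delta=\diag[\mu_2,\ldots,\mu_M]$ and
$H=[H_1\ \,H_2]$, where $H_1$ is the first column. Taking the Schur complement
of the upper left entry $1$ shows that
$$\det\left(I-\begin{bmatrix}0&1&0\\H_1&0&H_2\end{bmatrix}
\diag[\lambda,\mu,\Delta]\right)=\det(I-H\diag[\lambda\mu,\Delta]).$$
The constant matrix on the left is $1\oplus H$ with two columns interchanged,
so it is a contraction. We thus have a new representation \eqref{eq:diag}, with
$M$ larger by one and the same value of $\sum_\alpha\deg\mu_\alpha$. After
finitely many such steps, every $\mu_\alpha$ is an elementary form
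$u_\alpha^*Z^{(r_\alpha)}v_\alpha$.

Now let $n_r$ be the number of indices $\alpha$ with $r_\alpha=r$. The matrix
$\bigoplus_\alpha Z^{(r_\alpha)}$ equals $Z_n$ up to permutations of rows and of
columns, so
$$\diag[\mu_1,\ldots,\mu_M]=\Big(\bigoplus_\alpha u_\alpha^*\Big)
\Big(\bigoplus_\alpha Z^{(r_\alpha)}\Big)\Big(\bigoplus_\alpha v_\alpha\Big)
=UZ_nV$$
with constant contractions $U$ and $V$. By \eqref{eq:diag}, we can take
$K=VHU$.
\end{proof}

\section{Strictly contractive determinantal representations of strongly stable
polynomials}\label{sec:Detrep}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $p$ be a polynomial in the variables $z^{(r)}_{ij}$ that is strongly stable
on $\ball$ and satisfies $p(0)=1$. Then \eqref{eq:repr} holds for some
$n\in\mathbb{Z}_+^k$ and some matrix $K$ of size
$\sum_{r=1}^km_rn_r\times\sum_{r=1}^k\ell_rn_r$ with $\|K\|<1$.
\end{thm}

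\begin{proof}
By compactness, there is $\rho>1$ such that $p$ has no zeros in
$\rho\overline{\ball}$. By Lemma \ref{lem:wiener}, the polynomials
$p_t(Z)=p(t\rho Z)$, $0\le t\le1$, are invertible in $\W$. The map
$t\mapsto p_t$ is a polynomial in $t$ with coefficients in $\W$, so
$(s,t)\mapsto p_tp_s^{-1}$ is uniformly continuous on $[0,1]^2$. It equals $1$
when $s=t$. We can therefore fix $N\ge2$ such that the elements
$$a_j=1-p_{j/N}\,p_{(j-1)/N}^{-1}\in\W,\qquad j=1,\ldots,N,$$
satisfy $\wn{a_j}<\frac14$. Note that $a_j(0)=0$ and, since $p_0=1$,
$$(1-a_1)\cdots(1-a_N)=p_1.$$

Each $a_j$ is a limit in $\W$ of polynomials $q_j$. Subtracting $q_j(0)$, which
tends to $0$, we may assume that $q_j(0)=0$. As $q_j\to a_j$, with $N$ fixed,
the polynomial
$$h=2^{N-1}\big((1-q_1)\cdots(1-q_N)-p_1\big)$$
tends to $0$ in $\W$. So we can choose the $q_j$ with $\wn{q_j}<\frac14$ for all
$j$ and $\wn{h}<\frac14$. Clearly $h(0)=0$. Expansion along the first column
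gives
\begin{equation}\label{eq:key}
\det\begin{bmatrix}
1-q_1&-\frac12&&\\
&1-q_2&\ddots&\\
&&\ddots&-\frac12\\
-h&&&1-q_N
\end{bmatrix}
=(1-q_1)\cdots(1-q_N)-2^{1-N}h=p_1,
\end{equation}
where the entries not shown are zero.

The matrix in \eqref{eq:key} is $T-Q$, where $T=I-\frac12S$, the matrix $S$ has
ones on the superdiagonal and zeros elsewhere, and
$Q=\diag[q_1,\ldots,q_N]+he_Ne_1^*$. Since $\det T=1$, we have
$$p_1=\det\Big(I-\big(\tfrac12T^{-1}\big)(2Q)\Big).$$
Here $\|T^{-1}\|\le2$ by the Neumann series, and $Q(0)=0$. Each row and each
column of $2Q$ has at most two nonzero entries, each of $\W$-norm less than
$\frac12$. Lemma \ref{lem:lin} therefore gives
$p(\rho Z)=\det(I-K_0Z_n)$ with $\|K_0\|\le1$. Thus \eqref{eq:repr} holds with
$K=\rho^{-1}K_0$.
\end{proof}

\begin{rem}
Let $\mathbf{P}=\bigoplus_{r=1}^k\mathbf{P}^{(r)}$ be an injective linear
matrix-valued function on $\CC^d$, and replace $\ball$ by
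$\{z\in\CC^d\colon\|\mathbf{P}(z)\|<1\}$. Take the functions
$u^*\mathbf{P}^{(r)}(z)v$ as the elementary forms. By injectivity, they span all
linear forms and the domain is bounded. The proofs above then apply unchanged,
with $X=(\chi(z_1),\ldots,\chi(z_d))$ in Lemma \ref{lem:wiener}. Every strongly
stable $p$ with $p(0)=1$ therefore equals
$\det\big(I-K\bigoplus_r(\mathbf{P}^{(r)}\otimes I_{n_r})\big)$ for some $n$ and
some strict contraction $K$. In particular, the factor $q$ of \cite{GKVVW1} is
also unnecessary for products of Cartan domains of types I, II, and III.
\end{rem}

We end with the application given in \cite[Corollary 3.2]{GKVVW2}. Recall that a
holomorphic function $f$ on $\mathbb{D}^d$ is in the Schur--Agler class if
$\|f(T_1,\ldots,T_d)\|\le1$ for all commuting strict contractions
$T_1,\ldots,T_d$ on a Hilbert space. Let $\bar p$ denote $p$ with its
coefficients conjugated.

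\begin{cor}
If $p$ is strongly stable on $\mathbb{D}^d$, then the function
$$z_1^{n_1}\cdots z_d^{n_d}\,\bar p(1/z_1,\ldots,1/z_d)/p(z)$$
is in the Schur--Agler class for some $n\in\mathbb{Z}_+^d$.
\end{cor}

\begin{proof}
Dividing $p$ by $p(0)$ changes this function by a unimodular factor, so assume
that $p(0)=1$. By \cite[Theorem 5.2]{GKVW}, the conclusion holds whenever
$p=\det(I-K\bigoplus_{i}z_iI_{n_i})$ with $\|K\|\le1$. Theorem \ref{thm:main},
with $k=d$ and $\ell_r=m_r=1$, supplies such a representation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GKVW}
A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, and H. J. Woerdeman,
Norm-constrained determinantal representations of multivariable polynomials,
\emph{Complex Anal. Oper. Theory} 7 (2013), 635--654; arXiv:1208.2288.

\bibitem{GKVVW}
A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, and H. J. Woerdeman,
Stable and real-zero polynomials in two variables,
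\emph{Multidimens. Syst. Signal Process.} 27 (2016), 1--26.

\bibitem{GKVVW1}
A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, and H. J. Woerdeman,
Matrix-valued Hermitian Positivstellensatz, lurking contractions, and
contractive determinantal representations of stable polynomials,
\emph{Oper. Theory Adv. Appl.} 255 (2016), 123--136; arXiv:1501.05527.

\bibitem{GKVVW2}
A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, and H. J. Woerdeman,
Contractive determinantal representations of stable polynomials on a matrix
polyball, \emph{Math. Z.} 283 (2016), 25--37; arXiv:1503.06161.

\bibitem{Higman}
G. Higman, The units of group-rings,
\emph{Proc. London Math. Soc.} (2) 46 (1940), 231--248.

\bibitem{KV}
D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov,
Singularities of rational functions and minimal factorizations: the
noncommutative and the commutative setting,
\emph{Linear Algebra Appl.} 430 (2009), 869--889.

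\bibitem{Kummert}
A. Kummert, Synthesis of two-dimensional lossless $m$-ports with prescribed
scattering matrix, \emph{Circuits Systems Signal Process.} 8 (1989), 97--119.

\bibitem{Rudin}
W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, New York, 1991.

\bibitem{VW}
V. Vinnikov and H. J. Woerdeman,
Strictly stable Hurwitz polynomials and their determinantal representations,
\emph{Indag. Math.} 37 (2026), 610--638; arXiv:2411.17526.

\bibitem{Vol}
J. Vol\v{c}i\v{c}, On domains of noncommutative rational functions,
\emph{Linear Algebra Appl.} 516 (2017), 69--81; arXiv:1608.02594.

\end{thebibliography}

\end{document}
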